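\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\adj{\operatorname{adj}}
\def\cok{\operatorname{Coker}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\h{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\im{\operatorname{Im}}
\def\ker{\operatorname{Ker}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\res{\operatorname{res}}
\def\Tor{\operatorname{Tor}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\G{\mathbb{G}}
\def\M{\mathrm{M}}
\begin{document}
\title[Canonical traces and the first two Bass numbers]{Trace of canonical modules, square presentations, and the first two Bass numbers}
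\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jorgensen and Leuschke asked whether the canonical module of a non-Gorenstein Cohen--Macaulay local ring always has more relations than generators.
We answer the question affirmatively for all nearly Gorenstein rings, for all rings of type two, and for all artinian rings whose maximal ideal has fifth power zero.
No bound on the codimension is needed.
The main point is that the trace of the canonical module annihilates a class in the Gulliksen--Neg{\aa}rd homology of a square presentation matrix.
The question remains open in general.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a $d$-dimensional Cohen--Macaulay local ring with a canonical module $\omega$.
The Betti numbers of $\omega$ are the Bass numbers of $R$, in the sense that $\beta_i(\omega)=\dim_k\Ext_R^{d+i}(k,R)$.
In particular, $\beta_0(\omega)$ is the type of $R$.
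The following question is due to Jorgensen and Leuschke \cite{JL}.

\begin{ques}[Jorgensen--Leuschke]\label{q}
If $R$ is not Gorenstein, does the inequality $\beta_1(\omega)>\beta_0(\omega)$ hold?
\end{ques}

Christensen, Striuli and Veliche \cite{CSV} studied the growth of the whole Bass sequence for Golod rings, nontrivial fiber products, Teter rings and rings with $\m^3=0$.
Avramov \cite{Av} did so for rings of embedding codepth at most three, and his theorem gives an affirmative answer to Question \ref{q} for those rings.
A recent account of the open problems on the Betti numbers of $\omega$ is found in \cite[Section 5]{K}.

In this paper, we approach the question through the trace ideal $\tr\omega$, the sum of the images of all homomorphisms $\omega\to R$.
Following Herzog, Hibi and Stamate \cite{HHS}, one calls $R$ \textit{nearly Gorenstein} if $\m\subseteq\tr\omega$, and one calls $\res(R)=\ell(R/\tr\omega)$ the \textit{residue} of $R$.
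Dao, Kobayashi and Takahashi \cite[Theorem 2.3]{DKT} showed that $\tr\omega$ is the annihilator of $\Tor_1^R(\Tr\omega,\omega)$ and of many related modules, where $\Tr\omega$ is the transpose of $\omega$.
Their method is to work with the endomorphisms of $\omega$ which factor through a free module.
We apply the same endomorphisms to the tensor product $\Tr\omega\otimes_R\omega$, and obtain the theorem below.

\begin{thm}\label{thA}
Let $R$ be a non-Gorenstein Cohen--Macaulay local ring with a canonical module $\omega$.
Then $\beta_1(\omega)>\beta_0(\omega)$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $R$ is nearly Gorenstein.
\item $R$ contains a field and $\res(R)\le2$.
\end{enumerate}
\end{thm}

Teter rings are nearly Gorenstein by \cite[Corollary 2.2]{HV}.
So, as far as the first two Bass numbers are concerned, Theorem \ref{thA} extends the result of \cite{CSV} on Teter rings.

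For rings of type two, the class which we annihilate by $\tr\omega$ can be avoided altogether, and no assumption on the residue is necessary.

\begin{thm}\label{thB}
Let $R$ be a Cohen--Macaulay local ring of type two with a canonical module $\omega$.
Then $\beta_1(\omega)\ge3$.
\end{thm}

Our third result concerns the Loewy length.
It replaces the condition $\m^3=0$ with $\m^5=0$, and with a weaker condition when the type is large.

\begin{thm}\label{thC}
Let $(R,\m)$ be a non-Gorenstein Cohen--Macaulay local ring of type $r$ with a canonical module $\omega$.
Put $n=\max\{5,\lceil 3r/2\rceil\}$.
If $\m^n\subseteq(\underline{x})$ for some $R$-regular sequence $\underline{x}$ in $\m$, then $\beta_1(\omega)>\beta_0(\omega)$.
\end{thm}

To our knowledge these three cases of Question \ref{q} are new.
We stress that we do not settle the question in full.
What we prove is that a counterexample must have type at least three, must not be nearly Gorenstein, and must have only artinian reductions of large Loewy length.
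The inequality which is missing for a complete answer is stated as Question \ref{q2}.

The paper proceeds as follows.
In section 2, we reduce the question to square matrices over artinian rings, and use $\tr\omega$ to bound a homology module from above.
In section 3, we bound the same module from below by deforming the matrix, which proves Theorem \ref{thA}.
Section 4 deals with rings of type two, and section 5 contains the proof of Theorem \ref{thC}.

\section{Square presentations and annihilation of homology}

All rings in this paper are commutative and noetherian, and all modules are finitely generated.
We write $\ell(-)$ for length.
For a ring $S$, we denote by $\M_r(S)$ the module of $r\times r$ matrices over $S$.
For $A\in\M_r(S)$, we denote by $\tau(A)$ the sum of its diagonal entries, by $\adj A$ its adjugate, and by $I_j(A)$ the ideal of its $j\times j$ minors.
The symbol $\tr$ is reserved for trace ideals.

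The standard lemma below lets us pass to artinian rings; see also \cite[Lemma 3.2]{DKT}.

\begin{lem}\label{red}
Let $(R,\m)$ be a Cohen--Macaulay local ring with a canonical module $\omega$, and let $\underline{x}$ be an $R$-regular sequence in $\m$.
Set $R'=R/(\underline{x})$ and $\omega'=\omega/\underline{x}\omega$.
Then $\omega'$ is a canonical module of $R'$, one has $\beta_i^{R'}(\omega')=\beta_i^R(\omega)$ for all $i$, and $\res(R')\le\res(R)$.
\end{lem}

\begin{proof}
The first assertion is \cite[Theorem 3.3.5]{BH}.
Since $\underline{x}$ is regular on $\omega$, a minimal free resolution of $\omega$ reduces to one of $\omega'$.
Every homomorphism $\omega\to R$ reduces to a homomorphism $\omega'\to R'$, whence $(\tr\omega)R'\subseteq\tr\omega'$.
\end{proof}

\begin{dfn}\label{dG}
Let $S$ be a ring, $r\ge2$ and $A\in\M_r(S)$.
\begin{enumerate}[(1)]
\item We set
$$C(A)=\M_r(S)/\{UA-AV\mid U,V\in\M_r(S)\}.$$
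If $N=\cok A$, then $C(A)$ is the cokernel of the map $\Hom_S(A,N)\colon N^r\to N^r$.
In other words, $C(A)\cong\Tr N\otimes_SN$.
\item Let $G_2$ be the module of pairs $(U,V)\in\M_r(S)^{2}$ with $\tau(U)=\tau(V)$.
We define
$$\G(A)=\bigl(G_2\xrightarrow{\ \partial_2\ }\M_r(S)\xrightarrow{\ \partial_1\ }S\bigr)$$
by $\partial_2(U,V)=UA-AV$ and $\partial_1(X)=\tau((\adj A)X)$.
For arbitrary $U,V\in\M_r(S)$ one has
\begin{equation}\label{e1}
\partial_1(UA-AV)=(\det A)(\tau(U)-\tau(V)).
\end{equation}
Hence $\G(A)$ is a complex of free modules, and its formation commutes with base change.
We write $\h_i(A)$ for its homology in degree $i=0,1$.
Note that $\h_0(A)=S/I_{r-1}(A)$.
\end{enumerate}
\end{dfn}

Up to a free summand of $G_2$ on which $\partial_2$ vanishes, $\G(A)$ is the beginning of the complex of Gulliksen and Neg{\aa}rd \cite{GN}.
We shall not use its acyclicity.

The next lemma describes an artinian counterexample to Question \ref{q}.
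Its first assertion is well known.

\begin{lem}\label{sq}
Let $(R,\m)$ be a non-Gorenstein artinian local ring of type $r$ with canonical module $\omega$.
Then $\beta_1(\omega)\ge r$.
Suppose that equality holds, and let $A\in\M_r(R)$ be a minimal presentation matrix of $\omega$.
Then $\det A=0$ and $\ell(C(A))=\ell(R)$.
\end{lem}

\begin{proof}
Put $b=\beta_1(\omega)$, which is positive as $\omega$ is not free.
The kernel $K$ of a minimal presentation matrix $R^b\to R^r$ contains the socle of $R^b$, so it is nonzero.
Since $\ell(\omega)=\ell(R)$, we have $\ell(K)=(b-r+1)\ell(R)$.
Thus $b\ge r$.

Let $b=r$.
The element $\det A$ annihilates the faithful module $\omega$, so it is zero.
The exact sequence
$$0\to\Hom_R(\omega,\omega)\to\omega^r\to\omega^r\to C(A)\to0$$
and the isomorphism $\Hom_R(\omega,\omega)\cong R$ give $\ell(C(A))=\ell(R)$.
\end{proof}

Whenever $\det A=0$, it follows from \eqref{e1} that $\partial_1$ induces a homomorphism
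$$\varepsilon\colon C(A)\to R$$
with cokernel $\h_0(A)$.
In the situation of Lemma \ref{sq} the source and the target of $\varepsilon$ have the same length, and therefore
\begin{equation}\label{e2}
\ell(\ker\varepsilon)=\ell(\h_0(A)).
\end{equation}

The modules $\ker\varepsilon$ and $\h_1(A)$ differ by a single homology class, and the canonical trace annihilates that class.

\begin{prop}\label{ann}
Let $R$ be a non-Gorenstein artinian local ring of type $r$, and assume that $\omega$ has a minimal presentation matrix $A\in\M_r(R)$.
Then there is an exact sequence
$$R/\tr\omega\to\h_1(A)\to\ker\varepsilon\to0.$$
In particular, $\ell(\h_1(A))\le\ell(\h_0(A))+\res(R)$.
\end{prop}

\begin{proof}
Set $B=\im\partial_2$ and $B'=\{UA-AV\mid U,V\in\M_r(R)\}$.
As $\det A=0$, we have $B\subseteq B'\subseteq\ker\partial_1$.
Hence $\h_1(A)$ maps onto $\ker\varepsilon=\ker\partial_1/B'$ with kernel $B'/B$.

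Let $E$ be the matrix with $1$ in position $(1,1)$ and $0$ elsewhere.
For $U,V\in\M_r(R)$ and $x=\tau(U)-\tau(V)$, we can write
$$UA-AV=\partial_2(U-xE,V)+xEA.$$
Thus $B'/B$ is generated by the class $\sigma$ of $EA$.

It remains to see that $\tr\omega$ annihilates $\sigma$.
Take $f\in\Hom_R(\omega,R)$ and $z\in\omega$, and put $x=f(z)$.
The map $f$ is given by a row vector $\lambda$ with $\lambda A=0$, and $z$ is the image of a column vector $w\in R^r$.
The matrix $w\lambda$ lifts the endomorphism $\omega\xrightarrow{f}R\xrightarrow{z}\omega$.
It satisfies $(w\lambda)A=0$ and $\tau(w\lambda)=\lambda w=x$.
Consequently $(xE-w\lambda,0)$ belongs to $G_2$, and
$$xEA=\partial_2(xE-w\lambda,0)\in B.$$
Such elements $x$ generate $\tr\omega$, so we get the exact sequence.
The inequality now follows from \eqref{e2}.
\end{proof}

\section{Deformation of a square matrix}

In this section we bound $\ell(\h_1(A))$ from below for an arbitrary square matrix $A$.
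Unlike $C(A)$, the complex $\G(A)$ is available without the condition $\det A=0$, so we are free to add a matrix of variables to $A$.
The idea of contradicting a duality by comparing the lengths of the zeroth and first homology also appears in Huneke's theorem on products of ideals \cite{Hu}.

We begin with an elementary observation.

\begin{lem}\label{tor}
Let $S$ be a ring, $J$ an ideal, and $G=(G_2\to G_1\to G_0)$ a complex of free $S$-modules.
Then $\Tor_1^S(\h_0(G),S/J)$ is a homomorphic image of $\h_1(G\otimes_SS/J)$.
\end{lem}

\begin{proof}
After adding a free summand to $G_2$, we may extend $G$ to a free resolution of $\h_0(G)$.
Modulo $J$, this leaves the cycles in degree one unchanged and can only enlarge the boundaries.
\end{proof}

\begin{prop}\label{low}
Let $(R,\m,k)$ be an artinian local ring, $r\ge2$, and $A\in\M_r(R)$ a matrix with entries in $\m$.
\begin{enumerate}[\rm(1)]
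\item One has $\ell(\h_1(A))\ge\ell(\h_0(A))+2$.
\item If $R$ contains a field, then $\ell(\h_1(A))\ge\ell(\h_0(A))+3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S=R[t_1,t_2,t_3]$.
Let $T\in\M_r(S)$ have $t_1$ along the subdiagonal, $t_2$ along the diagonal, $t_3$ along the superdiagonal, and zeros elsewhere.
The minors of $T$ obtained by deleting the first row and the last column, and the last row and the first column, are $t_1^{r-1}$ and $t_3^{r-1}$.
Modulo $(t_1,t_3)$, a principal minor of size $r-1$ is $t_2^{r-1}$.
Since $\m$ is nilpotent, the radical of $I_{r-1}(A+T)$ is therefore $\m S+(t_1,t_2,t_3)$.
Thus
$$D=S/I_{r-1}(A+T)$$
is an artinian local ring, and $D/(t_1,t_2,t_3)D=\h_0(A)$.
By Lemma \ref{tor} applied to $\G(A+T)$, the module $\h_1(A)$ maps onto the Koszul homology $\h_1(t_1,t_2,t_3;D)$.

Put $D'=D/(t_1,t_2)D$ and $H=\h_1(t_1,t_2;D)$.
There is an exact sequence
$$0\to H/t_3H\to\h_1(t_1,t_2,t_3;D)\to(0:_{D'}t_3)\to0,$$
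and $\ell(0:_{D'}t_3)=\ell(D'/t_3D')=\ell(\h_0(A))$.
So it suffices to show $\ell(H/t_3H)\ge2$.
The Koszul complex of $t_1,t_2$ on $D$ has Euler characteristic zero, which gives
$$\ell(H)=\ell(D')+\ell(0:_D(t_1,t_2))>\ell(D').$$
As $H$ is a $D'$-module, it cannot be cyclic.
Since $t_3$ lies in the maximal ideal of $D'$, we obtain $\ell(H/t_3H)\ge2$.

(2) The ring $R$ contains a coefficient field, which we identify with $k$.
Let $T$ now be an $r\times r$ matrix of indeterminates, and let $P$ be the localization of $k[T]$ at the ideal generated by its entries.
Consider the complex $\G(A+T)$ over $R\otimes_kP$.
It is a complex of finitely generated free $P$-modules, and $\G(A+T)\otimes_Pk=\G(A)$.
Put $N=\h_0(A+T)$.
By Lemma \ref{tor},
$$\beta_0^P(N)=\ell(\h_0(A)),\qquad\beta_1^P(N)\le\ell(\h_1(A)).$$
Since $\m$ is nilpotent, $N$ has the same support over $P$ as $N/\m N=P/I_{r-1}(T)$.
The ideal $I_{r-1}(T)$ has height $4$.
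Hence so does the ideal of minors of size $\beta_0^P(N)$ of a minimal presentation matrix of $N$.
By \cite{EN}, a proper nonzero ideal of $a\times a$ minors of an $a\times b$ matrix over the domain $P$ has height at most $b-a+1$.
We conclude that $\beta_1^P(N)\ge\beta_0^P(N)+3$.
\end{proof}

The two bounds together prove our first theorem.

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{red}, we may assume that $R$ is artinian.
Suppose $\beta_1(\omega)\le\beta_0(\omega)$.
Then $\omega$ has a square minimal presentation matrix $A$ of size $r\ge2$ by Lemma \ref{sq}.
Propositions \ref{ann} and \ref{low} show that $\res(R)\ge2$, and that $\res(R)\ge3$ if $R$ contains a field.
This contradicts the assumption in either case.
\end{proof}

The inequality in Question \ref{q} passes from a localization to the ring, which widens the scope of the theorem.

\begin{lem}\label{loc}
Let $R$ be a Cohen--Macaulay local ring with a canonical module $\omega$, and let $\p$ be a prime ideal.
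Then
$$\beta_1^{R_\p}(\omega_\p)-\beta_0^{R_\p}(\omega_\p)\le\beta_1^R(\omega)-\beta_0^R(\omega).$$
\end{lem}

\begin{proof}
Localize a minimal presentation of $\omega$ at $\p$.
To make it minimal again, one first cancels equally many generators and relations, and then discards redundant relations.
\end{proof}

\begin{cor}
Let $R$ be a Cohen--Macaulay local ring with a canonical module $\omega$.
Assume that $R/\tr\omega$ is reduced at one of its minimal primes; for instance, $\tr\omega$ is a proper radical ideal.
Then $\beta_1(\omega)>\beta_0(\omega)$.
\end{cor}

\begin{proof}
Let $\p$ be the corresponding prime ideal of $R$.
Trace ideals commute with localization, so $\tr\omega_\p=\p R_\p$.
Thus $R_\p$ is nearly Gorenstein and not Gorenstein.
Apply Theorem \ref{thA} and Lemma \ref{loc}.
\end{proof}

\section{Rings of type two}

For $2\times2$ matrices we can estimate $C(A)$ directly.

\begin{prop}\label{two}
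Let $(R,\m)$ be an artinian local ring, and let $A\in\M_2(R)$ have entries in $\m$ and determinant zero.
Then $\ell(C(A))>\ell(R)$.
\end{prop}

\begin{proof}
Write $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $N=R/(c,d)$.
For $X=(x_{ij})\in\M_2(R)$ we have
$$\partial_1(X)=dx_{11}-cx_{12}-bx_{21}+ax_{22}.$$
Let $\pi\colon\M_2(R)\to N^2$ send $X$ to the class of its second row.
The formula shows that $\pi$ maps $\ker\partial_1$ onto
$$Z=\{(u,v)\in N^2\mid av-bu=0\}.$$
For $U=(u_{ij})$ and $V$ in $\M_2(R)$, one has $\pi(UA-AV)=u_{21}(a,b)$.
Hence $\pi$ induces a surjection from $\ker\varepsilon$ onto $Z/N(a,b)\cong\h_1(a,b;N)$.
It follows that
$$\ell(\ker\varepsilon)\ge\ell(\h_1(a,b;N))=\ell(N/(a,b)N)+\ell(0:_N(a,b)).$$
Here $N/(a,b)N=\cok\varepsilon$, and the last term is positive because $N\ne0$ and $a,b\in\m$.
Therefore $\ell(C(A))-\ell(R)=\ell(\ker\varepsilon)-\ell(\cok\varepsilon)>0$.
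\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
We may assume that $R$ is artinian by Lemma \ref{red}.
If $\beta_1(\omega)\le2$, then Lemma \ref{sq} provides a $2\times2$ matrix $A$ with entries in $\m$ such that $\det A=0$ and $\ell(C(A))=\ell(R)$.
Proposition \ref{two} excludes this.
\end{proof}

Combining the theorem with Lemma \ref{loc}, we get the following.

\begin{cor}
Let $R$ be a Cohen--Macaulay local ring with a canonical module $\omega$.
If some localization of $R$ at a prime ideal has type two, then $\beta_1(\omega)>\beta_0(\omega)$.
\end{cor}

\begin{ex}
Theorems \ref{thA} and \ref{thB} are sharp.
The ring $R=k[x,y]/(x,y)^2$ is nearly Gorenstein of type two, and the first syzygy of $\omega$ is $k^3$.
If $G$ is an artinian Gorenstein local $k$-algebra with residue field $k$, then $R\otimes_kG$ has canonical module $\omega\otimes_kG$, again with two generators and three relations.
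So equality occurs in Theorem \ref{thB} for rings of arbitrarily large embedding dimension and Loewy length.
\end{ex}

\section{Rings of small Loewy length}

The equalities $\ell(\omega)=\ell(C(A))=\ell(R)$ also constrain the Hilbert function of $R$.
To see this, we use the lemma below twice.

\begin{lem}\label{hf}
Let $(R,\m)$ be a local ring, $L$ an $R$-module, and $A\in\M_r(R)$ a matrix with entries in $\m$.
Let $N$ be the cokernel of $A\colon L^r\to L^r$.
Then for all $j\ge0$,
$$\ell(N/\m^{j+1}N)\ge r\cdot\ell(\m^jL/\m^{j+1}L).$$
\end{lem}

\begin{proof}
The module $N/\m^{j+1}N$ is the cokernel of the endomorphism $A$ of $(L/\m^{j+1}L)^r$.
The kernel of this endomorphism has the same length as its cokernel, and it contains $(\m^jL/\m^{j+1}L)^r$.
\end{proof}

We also need the following part of the main theorem of \cite{Av}.

\begin{thm}[Avramov]\label{av}
Let $R$ be a non-Gorenstein artinian local ring of embedding dimension at most three.
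Then $\beta_1(\omega)>\beta_0(\omega)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thC}]
By Lemma \ref{red}, we may assume that $R$ is artinian and $\m^n=0$.
Suppose $\beta_1(\omega)\le r$, and let $A$ be the square matrix given by Lemma \ref{sq}.
Let $s$ be the largest integer with $\m^s\ne0$, and set
$$l=\ell(R),\qquad h_j=\ell(\m^j/\m^{j+1}),\qquad w_j=\ell(\m^j\omega/\m^{j+1}\omega).$$

The module $C(A)$ is the cokernel of the transposed matrix of $A$ acting on $\omega^r$, and it has length $l$.
So Lemma \ref{hf} with $L=\omega$ gives $w_j\le l/r$ for all $j$.
The same lemma with $L=R$ gives $rh_j\le w_0+\dots+w_j\le l$.
As $w_0=r$, we obtain
\begin{equation}\label{e3}
h_j\le1+\frac{jl}{r^2}\qquad\text{and}\qquad h_j\le\frac lr\qquad\text{for all }j\ge0.
\end{equation}
By Theorem \ref{av} we have $h_1\ge4$, and hence $l\ge3r^2$.
Moreover $h_s\le r$, since $\m^s$ is contained in the socle of $R$.

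Put $u=\max\{s-r,0\}$.
We estimate $h_j$ for $j<s$ by the first inequality of \eqref{e3} if $j<r$, and by the second one if $j\ge r$.
This yields
$$l=\sum_{j=0}^sh_j\le\sum_{j=0}^{r-1}\Bigl(1+\frac{jl}{r^2}\Bigr)+\frac{ul}{r}+r=2r+\frac{(r-1)l}{2r}+\frac{ul}{r}.$$
Multiplying by $r/l$ and using $l\ge3r^2$, we find
$$u\ge\frac{r+1}{2}-\frac{2r^2}{l}\ge\frac r2-\frac16.$$
In particular $u>0$, so that $u=s-r$ and $2s\ge3r-\frac13$.
Since $s$ and $r$ are integers, $s\ge\lceil3r/2\rceil$.
Theorem \ref{thB} says $r\ge3$, whence $\lceil3r/2\rceil=n$.
Thus $\m^n\ne0$, a contradiction.
\end{proof}

Finally, we record what is missing for a complete answer to Question \ref{q}.

\begin{ques}\label{q2}
Let $(R,\m)$ be an artinian local ring and $r\ge3$.
Let $A\in\M_r(R)$ have entries in $\m$ and determinant zero.
Is it true that $\ell(C(A))>\ell(R)$?
\end{ques}

\begin{rem}
By Lemmas \ref{red} and \ref{sq}, an affirmative answer to Question \ref{q2} for a given $r$ would settle Question \ref{q} for rings of type $r$.
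The case $r=2$ is Proposition \ref{two}.
For $r\ge3$ the argument of section 3 does not apply to $C(A)$ itself, because $\det(A+T)$ is nonzero and the class $\sigma$ in the proof of Proposition \ref{ann} need not deform.
We control this loss only through the annihilation of $\sigma$ by $\tr\omega$.
That is the reason for the assumption on the residue in Theorem \ref{thA}.
\end{rem}

\end{document}
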